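\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:coalg}}
\newtheorem*{introB}{Theorem \ref{thm:converse}}
\newtheorem*{introC}{Theorem \ref{thm:properad}}
\newtheorem*{introD}{Theorem \ref{thm:counter}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
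\newcommand{\dd}{\langle d\rangle}

\title[Homotopy Frobenius Structures on Twisted Tensor Products]{Homotopy Frobenius and Bialgebra Structures on Twisted Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a $C_\infty$ coalgebra, $H$ a dg bialgebra, and $\tau:C\to H$ a twisting cochain with primitive values. Miller described an $A_\infty$ coalgebra on $C\ot_\tau H$ and, for cyclic $C$, an $A_\infty$ algebra, and left their compatibility open. We give a corrected closed formula for the coalgebra and show that it is $C_\infty$ when $H$ is cocommutative. For enveloping algebras we show that primitivity is necessary up to gauge equivalence. When $C$ is connected and cyclic, every invariant properadic structure on the fiber, tensored with the Frobenius properad, acts on the twisted tensor product up to coherent homotopy. In particular, the product and coproduct satisfy the bialgebra axiom multiplied by the Euler class. An example of dimension $56$ shows that the coherent action need not exist if $C$ is not connected. We give applications to Poincar\'e duality spaces, free loop spaces and principal bundles.
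\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Brown \cite{B}, the homology of the total space of a bundle is computed by a twisted tensor product of the chains on the base and on the fiber. Quillen \cite{Q} observed that such a complex is a dg coalgebra when the base is cocommutative and the twisting cochain has primitive values. Miller \cite{M} replaced the base by a $C_\infty$ coalgebra $C$. His main theorem states that $C\ot_\tau H$ is an $A_\infty$ coalgebra when $H$ is a dg bialgebra and $\tau$ is primitive. For cyclic $C$ and the conjugation action he also describes an $A_\infty$ algebra, which models the loop product of \cite{CS}, and he leaves open how the two structures are related. Sullivan \cite{Su} had raised this question for the diagonal of the free loop space, asking what kind of object the tensor product of a Frobenius algebra and a Hopf algebra is.

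Section \ref{sec:alg} begins with a stronger form of Miller's theorem. The maps $c_n^\tau$ below are given by the formula \eqref{eq:formula}, whose coefficients are $\pm1$. They differ from the maps written in \cite{M}, and Remark \ref{rem:miller} shows that a change is needed.

\begin{introA}
Let $C$ be a $C_\infty$ coalgebra, $\tau:C\to\g$ a twisting cochain with values in a dg Lie algebra, and $B$ a dg coalgebra on which $\g$ acts by coderivations. The maps $\{c_n^\tau\}$ make $C\ot_\tau B$ an $A_\infty$ coalgebra. It is a $C_\infty$ coalgebra if $B$ is cocommutative, and it is counital if $C$ and $B$ are.
\end{introA}

We then prove a converse. An $A_\infty$ coalgebra structure on $C\ot_\tau H$ is called principal if it is $H$-equivariant and induces the standard $C$-bicomodule structure.

\begin{introB}
Let $C$ be a counital $C_\infty$ coalgebra, $H=U\g$, and $\tau:C\to H$ any twisting cochain. If $C\ot_\tau H$ has a principal $A_\infty$ coalgebra structure, then $\tau$ is gauge equivalent to a twisting cochain with values in $\g$. If $\tau$ has values in $\g$, there is a principal structure, and it can be chosen $C_\infty$.
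\end{introB}

Our main result answers Miller's question. Let $\Frob_d$ be the properad of commutative Frobenius algebras of degree $d$. We define an explicit dg properad $\cE_d$ with a surjective quasi-isomorphism $\cE_d\to\Frob_d$.

\begin{introC}
Let $C$ be a connected cyclic $C_\infty$ coalgebra of degree $d$ and $\tau:C\to\g$ a twisting cochain. Let $\cP$ be a dg properad and $B$ a $\cP$-algebra in dg $\g$-modules. Then $C\ot_\tau B$ is an algebra over $\cE_d\ot\cP$.
\end{introC}

We do not assume $C_1=0$. For a bialgebra with the bracket action, this one structure contains the $A_\infty$ algebra, the $A_\infty$ coalgebra, and coherent homotopies for the relations between them. One such relation already holds on chains (Theorem \ref{thm:hopf}):
\[
\Delta^\tau(a)\bullet\Delta^\tau(b)=\Delta^\tau(e\bullet a\bullet b),\qquad e=\chi(C)\,[pt]\ot1 .
\]
The part of the structure indexed by trees exists without connectedness (Theorem \ref{thm:trees}). The full structure does not, even for $\tau=0$ and $B=\Q$.

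\begin{introD}
There is a counital cyclic $C_\infty$ coalgebra of degree $4$ and dimension $56$, concentrated in degrees $0,2,4$, whose $C_\infty$ structure does not factor through an action of any dg properad with homology $\Frob_4$.
\end{introD}

Section \ref{sec:spaces} applies these results to spaces. The homology of every connected rational Poincar\'e duality space becomes a properadic homotopy Frobenius algebra extending its $C_\infty$ model, and Miller's complex becomes a $C_\infty$ model of the free loop space. The final section treats principal bundles.

We mention the closest earlier work. Kadeishvili and Saneblidze \cite{KS} and Franz \cite{F} construct strict (co)products on twisted tensor products from a homotopy Gerstenhaber structure on the base. Naef and Stoll \cite{NS} give explicit $C_\infty$ models of principal fibrations with fiber a rational odd sphere. Theorem \ref{thm:converse} is in the spirit of Anick's rigidification of Hopf algebras up to homotopy \cite{An}. Clivio and Riegel \cite{CR} construct an $A_\infty$ loop product on twisted Morse complexes, and Saneblidze \cite{Sa} relates the loop product and the diagonal in homology through auxiliary operations. Bianchi \cite{Bi} places both in a field theory for Poincar\'e duality spaces. Its operations are parametrized by moduli spaces of graphs, which have higher homology that $\cE_d$ does not have.

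Frobenius models of the base are due to Lambrechts and Stanley \cite{LS} in the simply connected case and, up to homotopy, to Naef and Willwacher \cite{NW} for parallelized manifolds; see also \cite{W}. The structure in \cite{NW} is natural and records configuration spaces. Ours needs no manifold structure, framing or hypothesis on $\pi_1$, but we claim no such naturality, and we do not compare it with those of \cite{Bi,NW}.

\section{Background Material}

We work over $\Q$ with homological gradings and the Koszul sign rule.

To make infinite sums converge, complexes carry complete filtrations $V=F^0V\supset F^1V\supset\cdots$. Maps preserve them, and tensor products and enveloping algebras are completed. The coalgebra $C$ has $F^1C=0$, Lie algebras have $\g=F^1\g$, and twisting cochains take values in $F^1$. This covers the completed tensor algebras of \cite{M}. If $\g$ is positively graded and all complexes are bounded below, we filter by powers of the augmentation ideal and no completion occurs.

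\subsection{Twisting Cochains}

Put $W=C[-1]$. An $A_\infty$ coalgebra structure on $C$ is a square zero derivation $\partial$ of $\widehat T(W)$ of degree $-1$, with components $c_n:W\to W^{\ot n}$, $n\geq1$. We write $c_N(w)=\sum w_1\cdots w_N$. The structure is $C_\infty$ if every $c_N(w)$ is a Lie polynomial, or equivalently is killed by the reduced unshuffle coproduct.

A \emph{counit} is a map $\epsilon:W\to\Q$ of degree $1$ with $(\epsilon\ot1)c_2=1=-(1\ot\epsilon)c_2$ which gives zero on every factor of $c_n$ for $n\neq2$. One adjoins a counit to $(\bar W,\bar\partial)$ by adding a generator $o$ with $\partial o=o^2$ and $\partial w=\bar\partial w+[o,w]$. We call $C$ \emph{connected} if it is counital, $C_{<0}=0$, and $\epsilon:C_0\to\Q$ is an isomorphism.

For a dg algebra $R$ with iterated product $\mu$, the space $\Hom(W,R)$ is a shifted $A_\infty$ algebra with
\[
m_n(f_1,\dots,f_n)=-(-1)^{|f_1|+\dots+|f_n|}\mu(f_1\ot\cdots\ot f_n)c_n ,
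\]
where $d_Rf_1$ is added for $n=1$. A \emph{twisting cochain} $\tau:C\to R$ is a map $W\to R$ of degree zero with $\sum m_n(\tau,\dots,\tau)=0$, that is, $d\tau(w)=\sum\tau(w_1)\cdots\tau(w_N)$. If $C$ is $C_\infty$, this equation makes sense in any dg Lie algebra.

For twisting cochains $\alpha,\beta,\gamma$ put
\[
d_{\alpha,\beta}f=\sum m(\alpha^i,f,\beta^j),\qquad f\cdot g=\sum m(\alpha^i,f,\beta^j,g,\gamma^k),
\]
where exponents denote repeated arguments. By the $A_\infty$ relations the $d_{\alpha,\beta}$ are differentials and the product satisfies the Leibniz rule up to sign; see \cite{DSV} for the twisting procedure. If $C$ is counital, then $\one=1_R\,\epsilon$ satisfies $d_{\alpha,\beta}\one=\beta-\alpha$ and $\one\cdot f=f$, and also $f\cdot\one=f$ for $|f|=1$. A \emph{gauge equivalence} $h:\alpha\to\beta$ is an element $h\in\one+F^1$ of degree $1$ with $d_{\alpha,\beta}h=0$. Products of gauge equivalences are gauge equivalences. The following facts are standard.

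\begin{lem}\label{lem:gauge}
Let $C$ be a counital $C_\infty$ coalgebra and $\alpha$ a twisting cochain.
\begin{enumerate}
\item Let $u\in F^n$ have degree $1$, with $n\geq1$. There are a twisting cochain $\alpha'\equiv\alpha$ mod $F^n$ and gauge equivalences $h=\one-u:\alpha\to\alpha'$ and $h':\alpha'\to\alpha$, with $h'\equiv\one+u$ mod $F^{n+1}$.
\item Let $h:\alpha\to\alpha'$ be a gauge equivalence and $\beta$ a twisting cochain whose values commute with those of $\alpha,\alpha',h$. Then $\alpha+\beta$ and $\alpha'+\beta$ are twisting cochains, and $h$ is a gauge equivalence between them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Solve $\alpha'=\alpha+\sum m(\alpha^i,u,\alpha'^j)$ by iteration, so that $d_{\alpha,\alpha'}h=0$. The $A_\infty$ relations applied to $\sum(\alpha^i,h,\alpha'^j)$ give $h\cdot\Phi=0$, where $\Phi=\sum m(\alpha'^k)$. Multiplication by $h$ is the identity plus a map that raises filtration, so it is bijective and $\Phi=0$. For the same reason it carries the cycles of $d_{\alpha',\alpha}$ bijectively to those of $d_{\alpha,\alpha}$. Let $h'$ be the preimage of $\one$.

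(2) In each equation, the terms that contain both $\beta$ and another argument form sums over shuffles. These vanish, because the values commute and $c_n$ is killed by unshuffling.
\end{proof}

\subsection{Cyclic Coalgebras and Properads}

\begin{defn}
A $C_\infty$ coalgebra $C$ is \emph{cyclic of degree $d$} if it is finite dimensional and has a non-degenerate symmetric tensor $\eta\in C\ot C$ of degree $d$ such that $\partial\eta=0$, where $\eta$ is viewed as an antisymmetric element of $W\ot W$.
\end{defn}

Rotating $\phi_{n+1}=(1\ot c_n)\eta$ gives $-(c_n\ot1)\eta$. Hence $\partial\eta=0$ says exactly that all the $\phi_k\in W^{\ot k}$ are cyclically invariant, as in \cite{M}. As an element of $C^{\ot k}$, the tensor $\phi_k$ has degree $d+k-3$.

A properad \cite{V} has complexes $\cP(m,n)$ of operations with $m\geq0$ inputs and $n\geq0$ outputs, an identity, and a composition for each connected directed graph without directed cycles. A dioperad \cite{G} has compositions for trees only. Tensor products are taken arity by arity. The \emph{genus} of a graph is its first Betti number. A dioperad generates a properad, which is graded by genus and agrees with the dioperad in genus zero.

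A cyclic operad \cite{GeK} has a complex $\cO((I))$ for each finite set $I$ of legs, possibly empty. Let $\Lambda$ be a line in degree $d$. Dividing the legs into inputs and outputs gives a dioperad
\[
\cO\dd(m,n)=\cO((m+n))\ot\Hom(\Lambda^{\ot m},\Lambda).
\]
For example, $\mathcal N_C((I))=\Hom(\Lambda,C^{\ot I})$ is a cyclic operad under contraction with the pairing inverse to $\eta$, and $\mathcal N_C\dd$ is the endomorphism dioperad of $C$.

Let $\mathrm{Com}((I))=\Q$, and let $\Frob_d$ be the properad generated by $\mathrm{Com}\dd$. Its algebras are commutative Frobenius algebras with coproduct of degree $0$ and product of degree $-d$. The \emph{Euler class} $e\in\Frob_d(0,1)$ is the composite of unit, coproduct and product. It vanishes for odd $d$. We use the usual normal form \cite{A}: an operation of genus $g$ is an operation of genus zero with $e^g$ placed in one extra input.

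Let $\cK$ be the dg operad governing counital $C_\infty$ coalgebras. It is the usual $C_\infty$ operad in arities at least $2$, and $\Q$ in lower arities. It is cyclic \cite{GeK}, with $\cK((\emptyset))=\Q$, and $\cK\to\mathrm{Com}$ is a quasi-isomorphism \cite{GiK}. A counital cyclic $C_\infty$ coalgebra is a map of cyclic operads $\cK\to\mathcal N_C$. We call the degree in $\cK$ the \emph{excess}, so that the generator with $k\geq3$ legs has excess $k-3$.

\section{Algebraic Structures on Twisted Tensor Products}\label{sec:alg}

Throughout, $C$ is a $C_\infty$ coalgebra, $\g$ is a dg Lie algebra, and $U=U\g$.

\subsection{$C_\infty$ coalg $\ot_\tau$ coalg as a $C_\infty$ coalgebra}

Let $X$ be a copy of $W$, with elements $x_w$. Let $D$ be the free product of $U$ and $T(X)$, completed also with respect to the number of letters from $X$. Write $y\tl u$ for the right adjoint action of $U$ on $D$, so that $y\tl\xi=[y,\xi]$ for $\xi\in\g$. Put $P=W\ot U$, and map it to $D$ by $w\ot u\mapsto x_w\tl u$.

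Given a linear map $\tau:W\to\g$ of degree zero, a word $w_1\cdots w_N$, and indices $1=i_1<\dots<i_n\leq N$, put $i_{n+1}=N+1$ and
\[
u_k=\tau(w_{i_k+1})\cdots\tau(w_{i_{k+1}-1})\in U .
\]
The following lemma is a form of Lazard elimination.

\begin{lem}\label{lem:elim}
Multiplication $U\ot\widehat T(P)\to D$ is an isomorphism. If $\ell=\sum w_1\cdots w_N$ is a Lie polynomial, then $\ell(x+\tau)-\ell(\tau)$ is a Lie polynomial in $P$, and it equals
\begin{equation}\label{eq:elim}
\sum\ \sum_{1=i_1<\dots<i_n}\Big(\cdots\big(((x_{w_{i_1}}\tl u_1)\,x_{w_{i_2}})\tl u_2\big)\cdots x_{w_{i_n}}\Big)\tl u_n .
\end{equation}
\end{lem}

\begin{proof}
The smash product $U\ot T(P)$, with $yu=\sum\pm u'(y\tl u'')$, has the universal property of the free product, because $P$ is the free right $U$-module on $W$. This proves the first claim.

The element $\ell(x+\tau)-\ell(\tau)$ is a sum of iterated brackets, each containing a letter from $X$. The free Lie algebra on $P$ is stable under brackets with $\g$, so it contains them.

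Let $q:D\to\widehat T(P)$ apply the counit to the factor $U$. It fixes $\widehat T(P)$, kills words that begin with an element of $\g$, and satisfies $q(zx_w)=q(z)x_w$ and $q(zu)=q(z)\tl u$. Expanding $\ell(x+\tau)-\ell(\tau)$ into words and applying $q$ gives \eqref{eq:elim}.
\end{proof}

Now let $\tau$ be a twisting cochain, and let $\g$ act by coderivations on a dg coalgebra $B$, whose coproduct we write $b\mapsto\sum b'\ot b''$. Define $\Delta(u_1;b)=u_1b$ and
\[
\Delta(u_1,\dots,u_n;b)=\sum\Delta\big(u_1,\dots,u_{n-1};(u_nb)'\big)\ot(u_nb)''\in B^{\ot n}.
\]
Identifying $W^{\ot n}\ot B^{\ot n}$ with $(W\ot B)^{\ot n}$, set
\begin{equation}\label{eq:formula}
c_n^\tau(w\ot b)=\sum_{N\geq n}\ \sum_{1=i_1<\dots<i_n\leq N}\pm(w_{i_1}\ot\cdots\ot w_{i_n})\ot\Delta(u_1,\dots,u_n;b).
\end{equation}
The signs are Koszul signs, and $1\ot d_B$ is added for $n=1$. In particular $\partial_\tau=c_1^\tau$ is
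\begin{equation}\label{eq:diff}
\partial_\tau(w\ot b)=(-1)^{|w|}w\ot db+\sum w_1\ot\tau(w_2)\cdots\tau(w_N)\,b ,
\end{equation}
which is defined for every dg $\g$-module.

\begin{thm}\label{thm:coalg}
The maps $\{c_n^\tau\}$ make $C\ot_\tau B$ an $A_\infty$ coalgebra. It is a $C_\infty$ coalgebra if $B$ is cocommutative, and it is counital if $C$ and $B$ are.
\end{thm}

\begin{proof}
The substitution $w=x_w+\tau(w)$ identifies $D$ with the completed free product of the dg algebras $U$ and $\widehat T(W)$. This gives $D$ a differential $\partial$. With $\ell_w=\sum_Nc_N(w)$, the equation for $\tau$ says
\[
\partial x_w=\ell_w(x+\tau)-\ell_w(\tau).
\]
Also $\partial(y\tl u)=\partial y\tl u+(-1)^{|y|}y\tl du$. By Lemma \ref{lem:elim}, $\partial$ restricts to a derivation of $\widehat T(P)$ that sends $P$ to Lie series. So $C\ot_\tau U$ is a $C_\infty$ coalgebra in right dg $U$-modules.

Tensoring its $n$th structure map with the iterated coproduct $\Delta^{(n)}:B\to B^{\ot n}$ makes $P\ot B$ a shifted $A_\infty$ coalgebra, by coassociativity. If $B$ is cocommutative, $\Delta^{(n)}b$ is symmetric, so the resulting tensors are still killed by unshuffling. Both factors are equivariant, so the structure descends to $P\ot_UB=W\ot B$. There \eqref{eq:elim} becomes \eqref{eq:formula}.

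Finally, apply the counit to one factor of \eqref{eq:formula}. All terms with $N\neq2$ vanish. The term with $N=2$, $n=1$ vanishes because the counit of $B$ kills $\g B$. The term with $N=n=2$ is untwisted and gives the counit identities.
\end{proof}

The cases considered in \cite[Theorems 3.9 and 3.17]{M} are $B=H$ and $\g=F^1\mathrm{Prim}(H)$, acting by left multiplication or by brackets.

\begin{prop}\label{prop:natural}
Let $\varphi:\widehat T(W)\to\widehat T(W')$ be a $C_\infty$ morphism from $C$ to $C'$, let $\tau':C'\to\g$ be a twisting cochain, and put $\tau=\tau'\varphi$. For cocommutative $B$ there is a $C_\infty$ morphism $C\ot_\tau B\to C'\ot_{\tau'}B$. It is a quasi-isomorphism if $\varphi$ is.
\end{prop}

\begin{proof}
The induced dg map $D\to D'$ sends $x_w$ to $\varphi(w)(x+\tau')-\varphi(w)(\tau')$, which is a Lie series in $P'$ by Lemma \ref{lem:elim}. Tensor its components with $\Delta^{(n)}$ and descend as above. On associated graded complexes the linear part is $\varphi_1\ot1$, and the filtrations are complete.
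\end{proof}

\begin{remark}\label{rem:miller}
In \cite[Section 3.3]{M}, $\tau$ is applied only to the last letters, and its values are bracketed. Brackets cannot replace the products in \eqref{eq:diff}. Let $\bar W$ have basis $a,b,z$, with $|a|=|b|=2$ and $\bar\partial z=[[b,a],a]$. Adjoin a counit, and let $\tau$ be the inclusion of $\bar W$ in $H=T(\bar W)$, with $\tau(o)=0$. An element $o\ot z+a\ot p+b\ot q$ with $p,q$ quadratic in $a,b$ is a cycle only if $ap+bq=[[b,a],a]$. This forces $q=a^2$, which is not primitive. So $\partial_\tau^2(z\ot1)=0$ fails if $p$ and $q$ are brackets.
\end{remark}

\subsection{Necessity of primitive values}

Let $C$ be counital, let $H=U$, and let $\tau:C\to H$ be any twisting cochain. Formula \eqref{eq:diff} still defines a differential on $C\ot H$, since $\tau$ takes values in the commutator Lie algebra $F^1H$. Let $\pi:W\ot H\to W$ apply the counit of $H$. Define
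\[
\lambda_{i,j}:W\ot H\to W^{\ot i}\ot(W\ot H)\ot W^{\ot j}
\]
on $w\ot h$ as follows. In $\sum w_1\cdots w_N$, keep the first $i+1$ letters and any $j$ of the others. Apply $\tau$ to the remaining letters, multiply $h$ on the left by their ordered product, and attach the result to $w_{i+1}$. Sum over all choices. For a strict coalgebra these maps are the usual left and right $C$-comodule structures.

\begin{defn}
An $A_\infty$ coalgebra structure $\{e_n\}$ on $C\ot H$ with $e_1=\partial_\tau$ is \emph{principal} if, for $n\geq2$, the map $e_n$ is right $H$-linear for the diagonal action and $(\pi^{\ot i}\ot1\ot\pi^{\ot j})e_n=\lambda_{i,j}$ whenever $i+j+1=n$.
\end{defn}

For a map $f$ with values in $H$, write $f_1=f\ot1$ and $f_2=1\ot f$ for the corresponding maps with values in $H\ot H$.

\begin{lem}\label{lem:principal}
A principal structure gives a gauge equivalence $g:\tau_1+\tau_2\to\Delta\tau$.
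\end{lem}

\begin{proof}
Put $R=H\ot H$ and use the $e_n$ to make $\Hom(W\ot H,R)$ a shifted $A_\infty$ algebra. Since $\pi^{\ot n}e_n=c_n\pi$, twisting cochains on $C$ pull back along $\pi$. For a dg algebra map $\psi:H\to R$ and $f:W\to R$, put $f^\psi(w\ot h)=f(w)\psi(h)$. If the values of $\beta$ commute with $\psi(H)$, the definition of $\lambda_{i,j}$ gives
\begin{equation}\label{eq:pull}
d_{\alpha\pi,\beta\pi}(f^\psi)=(d_{\alpha,\,\beta+\psi\tau}f)^\psi .
\end{equation}
Indeed, on both sides the letters before $f$ receive $\alpha$, and each letter after $f$ receives either $\beta$ or $\psi\tau$.

Let $p$ and $p'$ be $\one^\psi$ for the first and second inclusions of $H$ in $R$. By \eqref{eq:pull}, $p$ is closed for the pair $((\tau_1+\tau_2)\pi,\tau_2\pi)$, and $p'$ is closed for the pair $(\tau_2\pi,0)$. Hence $p\cdot p'$ is closed for $((\tau_1+\tau_2)\pi,0)$. The $e_n$ are $H$-linear and the two copies of $H$ commute, so $p\cdot p'=g^\Delta$ for some $g:W\to R$. Now \eqref{eq:pull} gives $d_{\tau_1+\tau_2,\Delta\tau}g=0$. Applying the counit of $R$ gives $g\equiv m_2(\one,\one)=\one$ mod $F^1$.
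\end{proof}

\begin{thm}\label{thm:converse}
If $C\ot_\tau H$ has a principal $A_\infty$ coalgebra structure, then $\tau$ is gauge equivalent to a twisting cochain with values in $\g$. If $\tau$ has values in $\g$, there is a principal structure, and it can be chosen $C_\infty$.
\end{thm}

\begin{proof}
For the second statement use \eqref{eq:formula}. Applying the counit to all factors of $\Delta(u_1,\dots,u_n;h)$ except the $(i+1)$st gives $\epsilon(u_1\cdots u_i)\,u_{i+1}\cdots u_nh$, as required.

For the first, symmetrization identifies $H$ with $\prod_kS^k\g$ as a filtered dg coalgebra and as an adjoint $\g$-module \cite[Appendix B]{Q}. Put $N=\prod_{k\geq2}S^k\g$. Define $r:H\ot H\to N$ in total weight $k\geq2$ as $(2^k-2)^{-1}$ times the symmetric product, and as zero in weights $0$ and $1$. Then $r$ is a filtered equivariant chain map, and
\begin{equation}\label{eq:r}
r(\Delta u-u\ot1-1\ot u)=u\qquad(u\in N).
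\end{equation}

We first arrange that $rg=0$, where $g$ comes from Lemma \ref{lem:principal}. Suppose $u=rg\in F^n$; this holds for $n=1$. Take $h=\one-u:\tau\to\tau'$ and $h':\tau'\to\tau$ from Lemma \ref{lem:gauge}(1). By Lemma \ref{lem:gauge}(2),
\[
g'=h'_1\cdot\big(h'_2\cdot(g\cdot\Delta h)\big)
\]
is a gauge equivalence $\tau'_1+\tau'_2\to\Delta\tau'$. Modulo $F^{n+1}$ it equals $g+u_1+u_2-\Delta u$, so $rg'\in F^{n+1}$ by \eqref{eq:r}. This step changes $\tau$, $g$, and the accumulated gauge equivalence only within $F^n$. The process therefore converges, and we may assume $rg=0$.

Write $g=\one+\gamma$ and $\tau=\sigma+\nu$, where $\sigma$ has values in $\g$ and $\nu$ in $N$. Suppose $\nu\in F^n$. Since $\gamma\in F^1$ and $\sigma_1+\sigma_2=\Delta\sigma$,
\[
0=d_{\tau_1+\tau_2,\Delta\tau}\,g\equiv(\Delta\nu-\nu_1-\nu_2)+\sum m\big((\Delta\sigma)^i,\gamma,(\Delta\sigma)^j\big)\pmod{F^{n+1}}.
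\]
Apply Lemma \ref{lem:elim} to $\sigma$, take the part linear in $x$, and substitute $\gamma$ for $x$. This shows that the value of the last sum on $w$ is
\[
d\gamma(w)+\sum[\cdots[\gamma(w_1),\Delta\sigma(w_2)],\dots,\Delta\sigma(w_N)].
\]
It is killed by $r$, because $r$ is an equivariant chain map and $r\gamma=0$. So $\nu\in F^{n+1}$ by \eqref{eq:r}. By induction $\nu=0$.
\end{proof}

\begin{ex}
Let $C=H_*(S^5)$, let $H=\Q[y]$ with $y$ primitive of degree $2$, and let $\tau[S^5]=y^2$. Since $H$ is commutative and the differentials vanish, $\tau$ is gauge equivalent only to itself. So $C\ot_\tau H$ has no principal structure.
\end{ex}

\subsection{Cyclic $C_\infty$ coalg $\ot_\tau$ algebra over a dioperad}

We return to twisting cochains $\tau:C\to\g$, and let $C$ be cyclic of degree $d$.

\begin{lem}\label{lem:eta}
Write $\eta=\sum\eta'\eta''$. The element $\eta(x)=\sum x_{\eta'}x_{\eta''}$ is a cycle in $\widehat T(P)\ot_U\Q$.
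\end{lem}

\begin{proof}
Substitute $w=x_w+\tau(w)$. Since $\eta$ is antisymmetric, we have in $D$
\[
\eta=\eta(x)+\sum x_{\eta'}\tl\tau(\eta'')+\tau(\eta).
\]
Both $\eta$ and its image $\tau(\eta)\in U$ are cycles. So $\partial\eta(x)$ lies in the closure of $\widehat T(P)\tl\g$, which is zero in the coinvariants.
\end{proof}

It is convenient to treat all dg $\g$-modules at once. Let $\End^\g$ be the colored properad of complexes of equivariant maps $V_1\ot\cdots\ot V_m\to V'_1\ot\cdots\ot V'_n$.

\begin{thm}\label{thm:trees}
Let $C$ be a counital cyclic $C_\infty$ coalgebra of degree $d$. There are chain maps
\[
\rho:\cK\dd(m,n)\ot\Hom_\g\Big(\bigotimes_iV_i,\bigotimes_jV'_j\Big)\to\Hom\Big(\bigotimes_iC\ot_\tau V_i,\bigotimes_jC\ot_\tau V'_j\Big)
\]
that respect identities, permutations and composition along trees. They satisfy $\rho(c_n\ot\Delta^{(n)})=c_n^\tau$ for $n\geq2$.
\end{thm}

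\begin{proof}
Put $\cU((I))=U^{\ot I}\ot_U\Q$, for the diagonal right action. Given $i\in I$, each element has a unique representative with $1$ in position $i$, obtained with the antipode. To glue two legs, choose such representatives, delete the two entries $1$, and juxtapose. Since $U$ is cocommutative, this makes $\cU$ a cyclic operad; compare \cite{CK}.

Let $E=C\ot_\tau U$ and $\cO=\mathcal N_C\ot\cU$. Then $\cO((I))=\Hom(\Lambda,E^{\ot I}\ot_U\Q)$, and we give it the differential induced by $\partial_\tau$. The map $f\mapsto(1\ot f)\eta(x)$ identifies the operad $\Hom_U(E,E^{\ot n})$ with $\cO((n+1))$. By Lemma \ref{lem:eta} this identification respects differentials, and the tensors $(1\ot c_n^\tau)\eta(x)$ are cyclically invariant after the shift to $W$. So the operad map $\cK\to\cO$ given by Theorem \ref{thm:coalg} commutes with rotation on generators. It is therefore a map of dg cyclic operads.

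The algebra $U^{\ot(m+n)}$ acts on $\Hom(\bigotimes V_i,\bigotimes V'_j)$, with one factor for each leg. The diagonal copy of $U$ acts on equivariant maps through its counit, so an element of $\cU((m+n))$ can be applied to an equivariant map. This respects composition along an edge, as one sees by choosing representatives with $1$ on that edge. Tensoring with the action of $\mathcal N_C\dd$ on $C$, we obtain an action of the graded dioperad $\cO\dd\ot\End^\g$ on the spaces $C\ot V$.

It remains to compare differentials. Let $\kappa=(1\ot\partial_\tau)\eta(x)\in\cO((2))$. The differential of $C\ot_\tau V$ is $1\ot d_V$ plus the action of $\kappa\ot\mathrm{id}_V$. The differential of $\cO$ is $d_U$ plus the sum over all legs of gluing $\kappa$. The terms with $d_U$ and $d_V$ match because the modules are dg modules. By Lemma \ref{lem:eta}, $\kappa$ changes sign when its two legs are exchanged. So gluing it to an output is postcomposition, and gluing it to an input is the negative of precomposition. The sum is the commutator with $\kappa$, as required. Define $\rho$ by restricting along $\cK\to\cO$.
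\end{proof}

The counit is used only for operations with fewer than two legs, and without it the rest of the theorem is unchanged. The operations $\cK\dd(m,1)$ form the $C_\infty$ operad shifted by $d$. So if $\g$ acts by derivations on a dg algebra $B$ with iterated products $\mu^{(n)}$, then $\partial_\tau$ and the maps $m_n^\tau=\rho(m_n\ot\mu^{(n)})$ make $(C\ot_\tau B)[-d]$ an $A_\infty$ algebra. In contrast to \cite[Theorem 3.18]{M}, the higher maps are twisted too.

\subsection{Connected cyclic $C_\infty$ coalg $\ot_\tau$ algebra over a properad}

The bialgebra axiom involves a graph of genus one, so Theorem \ref{thm:trees} does not reach it. We control such graphs by a degree count, of a kind used for configuration spaces in \cite{CW}.

Let $G$ be a connected graph with legs whose vertices have valence at least $3$. Place $\phi_k$ at each vertex of valence $k$, using any order of its half edges, and contract along the edges. This gives a tensor $Z(G)$ with one factor $C$ for each leg.

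\begin{lem}\label{lem:vanish}
Let $C$ be connected. If $G$ has positive genus and a vertex of valence at least $4$, then $Z(G)=0$.
\end{lem}

\begin{proof}
The space $\bar C=\ker\epsilon$ lies in positive degrees. For $k\geq4$, counitality and cyclic invariance give $\phi_k\in\bar C^{\ot k}$. If $d\leq2$, its degree $d+k-3$ is less than $k$, so it vanishes.

Let $d\geq3$, and use induction on the number $l$ of legs. Applying $\epsilon$ to a leg at a vertex of valence at least $4$ gives zero. At a trivalent vertex it deletes the leg and smooths the vertex, which gives zero by induction. So $Z(G)\in\bar C^{\ot l}$, and this space lies in degrees at least $l$, also when $l=0$. If $G$ has $v$ vertices and genus $g$, it has $v+g-1$ edges. The degree of $Z(G)$ is therefore
\[
\sum_{\text{vertices}}(d+k-3)-d(v+g-1)=l-v-(d-2)(g-1)<l .
\]
Hence $Z(G)=0$.
\end{proof}

Let $\mathcal G$ be the dg properad generated by $\cK\dd$. It is graded by genus and excess. The differential preserves genus and lowers excess by one. The elements with positive genus and positive excess, together with their boundaries, span a dg ideal. Define $\cE_d$ to be the quotient.

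In genus zero $\cE_d$ is $\cK\dd$. In positive genus it is the excess zero part of $\mathcal G$ modulo boundaries, which is the corresponding part of the properad generated by $\mathrm{Com}\dd$. So $\cE_d\to\Frob_d$ is a surjective quasi-isomorphism, and it is bijective in positive genus.

\begin{thm}\label{thm:properad}
Let $C$ be a connected cyclic $C_\infty$ coalgebra of degree $d$ and $\tau:C\to\g$ a twisting cochain. Then $\rho$ extends to an action of the dg properad $\cE_d\ot\End^\g$. In particular, if $\cP$ is a dg properad and $B$ is a $\cP$-algebra in dg $\g$-modules, then $C\ot_\tau B$ is an algebra over $\cE_d\ot\cP$.
\end{thm}

\begin{proof}
The properad $\mathcal G$ acts on $C$. An element of positive genus and positive excess acts by a sum of tensors $Z(G)$ as in Lemma \ref{lem:vanish}, with some legs turned into inputs or capped by $\epsilon$. So the action factors through $\cE_d$. Write $\theta_C$ for the action of $\theta\in\cE_d$. For $\theta$ of positive genus, define
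\[
\rho(\theta\ot p)=\theta_C\ot p .
\]

We check that $\rho$ respects composition. For composites of total genus zero this is Theorem \ref{thm:trees}. For the others, expand $\tau=\sum\xi_a\,l_a$, with $\xi_a\in\g$ and $l_a$ linear forms on $C$. By \eqref{eq:formula}, the image in $\cO$ of the generator with $k\geq3$ legs is $\phi_k\ot1$ plus correction terms. The $C$-factor of each correction is some $\phi_{k'}$ with $k'>k$, with linear forms applied to $k'-k$ legs. The counit has no corrections.

Now expand a composite of operations $\rho(\theta_i\ot p_i)$ of positive total genus. The $C$-factor of any term containing a correction is obtained by applying linear forms to some $Z(G)$, where $G$ has positive genus and a vertex of valence at least $4$. It vanishes by Lemma \ref{lem:vanish}. What remains is the composite of the $(\theta_i)_C$ tensored with the composite of the $p_i$, and this is $\rho$ of the composite.

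Finally, every $\theta\ot p$ is a sum of composites of elements of genus zero. To see this, put $\theta$ in normal form and color the edges of $e^g$ with the trivial module. Since $\rho$ commutes with the differentials in genus zero, it does so everywhere.
\end{proof}

Let $[pt]\in C_0$ be the element with counit $1$, and let $\chi(C)$ be the Euler characteristic.

\begin{thm}\label{thm:hopf}
Let $C$ be as in Theorem \ref{thm:properad}, let $H$ be a dg bialgebra, and let $\tau:C\to H$ be a primitive twisting cochain, acting by brackets. The $A_\infty$ coalgebra $\{c_n^\tau\}$ and the $A_\infty$ algebra $\{m_n^\tau\}$ are part of an action on $C\ot_\tau H$ of $\cE_d\ot\End^\g_H$, where $\End^\g_H$ is the properad of equivariant operations on $H$. The coproduct $\Delta^\tau=c_2^\tau$ and the product $\bullet=m_2^\tau$ satisfy, on chains,
\begin{equation}\label{eq:hopf}
\Delta^\tau(a)\bullet\Delta^\tau(b)=\Delta^\tau\big(e\bullet(a\bullet b)\big),\qquad e=\chi(C)\,[pt]\ot1 .
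\end{equation}
\end{thm}

\begin{proof}
The bracket with a primitive element is a derivation and a coderivation, so Theorem \ref{thm:properad} applies. The Euler class of $C$ has degree zero. Its counit is the pairing evaluated on $\eta$, which is $\chi(C)$ for even $d$. For odd $d$ both numbers are zero. So $e$ is the image under $\rho$ of the Euler class tensored with $1\in H$.

Each side of \eqref{eq:hopf} is therefore $\rho(\theta\ot p)(a\ot b)$ with $\theta\in\cE_d(2,2)$ of genus one. The two elements $\theta$ agree in $\Frob_d$, and hence in $\cE_d$. The two maps $p$ agree by the bialgebra axiom.
\end{proof}

\begin{remark}
In homology, Theorem \ref{thm:properad} gives an action of $\Frob_d\ot H_*(\cP)$. For $d>0$ the operations of genus at least two vanish, since $e^2$ has negative degree. There are no other universal relations among operations with at least one leg, beyond those of the fiber. Indeed, for $C=H_*(S^d)$ and $\tau=0$ the action is the tensor product action, and every such non-zero element of $\Frob_d$ of genus at most one acts non-trivially on $C$.
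\end{remark}

\subsection{Necessity of connectedness}

The obstruction below is the trace of a higher product. Such traces were used by Efimov \cite{E} for $A_\infty$ algebras, and by Naef and Stoll \cite{NS} for families of $C_\infty$ algebras.

\begin{thm}\label{thm:counter}
There is a counital cyclic $C_\infty$ coalgebra of degree $4$ and dimension $56$, concentrated in degrees $0,2,4$, whose $C_\infty$ structure does not factor through an action of any dg properad with homology $\Frob_4$.
\end{thm}

\begin{proof}
We construct the dual algebra $A$, which is graded cohomologically.

\emph{The algebra.} Let $R_0=\Q[a_1,a_2,a_3]/(a_1^3,a_2^3,a_3^3)$, with generators of degrees $0,0,2$. Let $\Omega$ be the reduced cobar construction of $R_0^*$. It is graded by word length and by weight in $\mathbb N^3$. Its homology is the tensor product of three copies of $\mathrm{Ext}_{\Q[a]/(a^3)}(\Q,\Q)$. By the periodic resolution, each copy has classes only in (length, weight) $=(2j,3j)$ and $(2j+1,3j+1)$. So in weight $(k,k,k)$ the homology of $\Omega$ vanishes in lengths above $2k+1$.

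Let $x_i\in\Omega$ be the cycle dual to $a_i$, and put $u_1=x_1x_2x_3$. We choose $u_k$ of weight $(k,k,k)$ and length $2k+1$ with $\partial u_k=\sum_{i+j=k}u_iu_j$. This is possible by induction, since the right side is a cycle of length $2k+2$. Then $u=\sum u_k$ has homological degree $-1$, and $\partial u=u^2$.

Add a generator $y$ of degree $-1$ with $\partial y=\mathrm{ad}_u(y)$, where words act by iterated brackets. Then $\partial^2y=\mathrm{ad}_{\partial u-u^2}(y)=0$. Adjoining a counit and dualizing gives a unital $C_\infty$ algebra $R=R_0\oplus\Q v$ of dimension $28$, with $|v|=0$.

Let $A=R\oplus R^*$ be its trivial extension, graded so that evaluation pairs degree $i$ with degree $4-i$. Its cyclic tensors are $\langle\lambda,m_n(r_1,\dots,r_n)\rangle$ and their rotations, with exactly one argument $\lambda$ in $R^*$. This is a unital cyclic $C_\infty$ algebra in degrees $0,2,4$.

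\emph{A non-zero trace.} Consider the endomorphism
\[
\Theta=\sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)\,m_4(a_{\sigma(1)},a_{\sigma(2)},a_{\sigma(3)},-)
\]
of $A$. The only word of $[x_1,[x_2,[x_3,y]]]$ that ends in $y$ is $x_1x_2x_3y$. So $\Theta(R_0)=0$ and $\Theta(v)=\pm v$. A Lie polynomial of length four in odd letters changes sign under reversal, so $m_4(b_1,b_2,b_3,b_4)=-m_4(b_4,b_3,b_2,b_1)$. With cyclic invariance, this shows that $\Theta$ is self-adjoint. It therefore acts on $A/R\cong R^*$ by the transpose of its action on $R$, and $\mathrm{tr}\,\Theta=\pm2$.

\emph{The obstruction.} Suppose that the $C_\infty$ operad acts on $A$ through a dg properad $\cF$ whose homology is the opposite of $\Frob_4$. Choose cycles $\eta\in\cF(0,2)$ and $\beta\in\cF(2,0)$ representing the copairing and the pairing. Then
\[
z=(1\ot\beta)(\eta\ot1)=1+dh
\]
for some $h\in\cF(1,1)$ of odd degree. Since $A$ is evenly graded, $h$ acts by zero and $z$ by the identity.

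Let $\xi$ be a formal cycle of degree $1$. Let $\mathcal A=\prod_k(\cF(k+1,1)\ot\xi^{\ot k})_{S_k}$ be the dg algebra of operations with $\xi$ in all inputs but the last. The shuffle relations give $m_k(\xi,\dots,\xi)=0$. So the $A_\infty$ relations say that $L=\sum_{k\geq2}\pm m_k(\xi,\dots,\xi,-)$, with the signs coming from the shift, satisfies $dL+L^2=0$. Put $Y=(1-Lh)^{-1}L$. From $d(Lh)=L(1-Lh)-Lz$ we get
\[
dY=\big(Y-Yz(1-Lh)^{-1}\big)L-YL=-YzY .
\]

For $f\in\mathcal A$ put $T(f)=\beta\circ s\circ(f\ot1)\circ\eta$, where $s$ is the transposition. This is a chain map, and on $A$ it computes the trace. We have $T(fzf')=(-1)^{|f||f'|}T(f'zf)$, since both sides are the same decorated graph. As $Y$ is odd, $T(YzY)=0$, and so $T(Y)$ is a cycle.

The part of $T(Y)$ cubic in $\xi$ is an antisymmetric cycle of degree $-2$ in $\cF(3,0)$. The homology of $\cF$ lies in degrees divisible by $4$, so this cycle is a boundary and acts by zero on $A$. But $h$ acts by zero, so its value on $(a_1,a_2,a_3)$ is a non-zero multiple of $\mathrm{tr}\,\Theta$. This is a contradiction.
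\end{proof}

The example obstructs the coherent structure. It does not decide whether the single identity \eqref{eq:hopf}, with $e$ the Euler class of $C$, holds in homology for coalgebras that are not connected.

\section{Application to Spaces}\label{sec:spaces}

We call a $C_\infty$ coalgebra a \emph{model} of a space if its dual is $C_\infty$ quasi-isomorphic to the algebra of rational polynomial forms.

\subsection{Homotopy Frobenius algebra on the homology of a Poincar\'e duality space}

The next lemma goes back to Stasheff \cite{St}; see also Hamilton and Lazarev \cite{HL}. We include the argument to show that it does not use simple connectivity.

\begin{lem}\label{lem:cyclicmodel}
Let $M$ be a connected space whose rational cohomology satisfies Poincar\'e duality in dimension $d$. Then $H_*(M)$ has a connected cyclic $C_\infty$ structure of degree $d$ which is a model of $M$.
\end{lem}

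\begin{proof}
We may assume $d>0$. Homotopy transfer \cite{CG} gives a minimal $C_\infty$ structure $\bar\partial$ on $\bar W=\widetilde H_*(M)[-1]$. Write $\bar W=V\oplus\Q z$, where $z$ is the fundamental class. For degree reasons $\bar\partial z$ is a Lie series in $V$. Its quadratic part is $\omega=\frac12\sum[v_i,v^i]$ for two bases of $V$, by duality.

A term of length $n\geq3$ can be written $\sum[v_i,\ell_i]=\theta(\omega)$, where $\theta$ is the derivation with $\theta v^i=\ell_i$ and $\theta z=0$. Conjugating $\bar\partial$ by $\exp(-\theta)$ removes this term and leaves shorter terms unchanged. In the limit $\bar\partial z=\omega$. Adjoin a counit. Then $\eta=\partial z=\omega+[o,z]$ is non-degenerate and $\partial\eta=0$.
\end{proof}

\begin{thm}
For $M$ as in Lemma \ref{lem:cyclicmodel}, $H_*(M)$ is an $\cE_d$-algebra whose underlying $C_\infty$ coalgebra is a model of $M$. If $\chi(M)=0$, the action factors through a dg properad quasi-isomorphic to the involutive Frobenius properad $\Frob_d/(e)$.
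\end{thm}

\begin{proof}
Apply Theorem \ref{thm:properad} with $\tau=0$ and $B=\Q$. If $\chi(M)=0$, then $e$ acts by zero, and so does the positive genus part of $\cE_d$. The quotient by that part is quasi-isomorphic to $\Frob_d/(e)$.
\end{proof}

\subsection{$C_\infty$ coalgebra and $A_\infty$ algebra modeling the free loop space}

Let $M$ be a simply connected closed oriented manifold, and let $C=H_*(M)$ be as above. Let $\g$ be the free Lie algebra on $\bar W$ with differential $\bar\partial$. Let $\tau$ be the inclusion of $\bar W$, with $\tau(o)=0$, and let $U^{ad}$ be $U$ with the bracket action.

\begin{thm}\label{thm:loop}
The $C_\infty$ coalgebra $H_*(M)\ot_\tau U^{ad}$ is a model of $LM$. The homology of the $A_\infty$ algebra $\{m_n^\tau\}$ is isomorphic to the loop homology algebra. The two structures are part of the action of Theorem \ref{thm:hopf}, and satisfy \eqref{eq:hopf} with $\chi(C)=\chi(M)$.
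\end{thm}

\begin{proof}
Let $C'$ be the Chevalley--Eilenberg coalgebra of $\g$, with its canonical twisting cochain $\tau'$. The map from Quillen's Lie algebra of $C'$ to $\g$ is a surjective quasi-isomorphism \cite{Q}. It has a section, since $\g$ is free and positively graded, and the section is a quasi-isomorphism on generators \cite[Section 22]{FHT}. This gives a $C_\infty$ quasi-isomorphism $\varphi:C\to C'$ with $\tau'\varphi=\tau$. By Proposition \ref{prop:natural}, $C\ot_\tau U^{ad}\simeq C'\ot_{\tau'}U^{ad}$. Symmetrization identifies the latter with the Chevalley--Eilenberg coalgebra with coefficients in $S\g$, whose dual is the model of $LM$ from \cite{VS}.

By the same comparison, $E=C\ot_\tau U$ is a semifree resolution of $\Q$. The pairing identifies $(C\ot_\tau U^{ad})[-d]$ with $\Hom_U(E,U^{ad})$. By Theorem \ref{thm:trees} it carries $m_2^\tau$ to convolution with the coproduct of $E$. So the homology algebra is $\mathrm{Ext}_U(\Q,U^{ad})$ with the cup product, which is isomorphic to the loop homology algebra by \cite{FTV}.
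\end{proof}

\section{Application to Principal $G$ Bundles}

Let $G$ be a connected Lie group, and let $Q\to M$ be a principal $G$ bundle over a manifold as in Theorem \ref{thm:loop}. Then $H_*(G)$ is the enveloping algebra of the abelian Lie algebra $\pi_*(G)\ot\Q$. Let $t_i$ be a basis of this Lie algebra, and let $p_i\in H^*(M)$ be the corresponding characteristic classes. Since all brackets vanish, $\tau=\sum t_i\,p_i$ is a twisting cochain.

\begin{thm}
With the action by left multiplication, formula \eqref{eq:formula} makes $H_*(M)\ot_\tau H_*(G)$ a $C_\infty$ model of $Q$.
\end{thm}

\begin{proof}
Take $\varphi:C\to C'$ from the previous proof. Represent the $p_i$ by cocycles $p'_i$ on $C'$, and put $\tau''=\sum t_i\,p'_i$. The higher components of $\varphi$ are brackets, so $\tau''\varphi=\tau$. By Proposition \ref{prop:natural}, $C\ot_\tau H_*(G)\simeq C'\ot_{\tau''}H_*(G)$. The dual of the latter is obtained from the dual of $C'$ by adjoining odd generators that kill the $p'_i$. This is the standard Sullivan model of a principal bundle \cite[Section 15]{FHT}.
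\end{proof}

\end{document}
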